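\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}{{\bf v}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{\textbf{A short proof of H\"older regularity\\ for the fractional porous medium flow\\ with exponent $1/2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caffarelli and V\'azquez proved that bounded nonnegative weak energy solutions of
$u_t=\nabla\cdot(u\nabla(-\Delta)^{-1/2}u)$ are H\"older continuous for positive times. We give a short, self-contained proof. For a large even integer $p$, depending only on the dimension $N$, the quantity
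$$
\iint \frac{|u(x,t)-u(y,t)|^p}{|x-y|^{2N+1}}\,dx\,dy
$$
decreases along the flow and is finite for every $t>0$. H\"older continuity then follows from Morrey's inequality. The argument needs no iteration and no change of coordinates, and it does not distinguish degenerate points from points of positivity. It works for all $N\ge1$ and also yields the $L^1$--$L^\infty$ smoothing effect.
\end{abstract}

\noindent{\bf Keywords and phrases.} Porous medium equation, fractional Laplacian, H\"older regularity, doubling of variables.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec.intro}

This paper concerns the regularity of nonnegative solutions of the porous medium equation with nonlocal pressure,
$$
u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u),\qquad x\in\ren,\quad t>0,\quad 0<s<1 .
$$
Caffarelli and V\'azquez \cite{CV11} constructed weak solutions of the Cauchy problem. Caffarelli, Soria and V\'azquez \cite{CSV} showed that these solutions are bounded in terms of their mass, and H\"older continuous when $s\ne1/2$.

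\medskip

\noindent{\bf The case $s=1/2$.} The remaining exponent was settled in \cite{CV15}. Here the problem reads
\begin{equation}\label{eq1}
u_t+\nabla\cdot(u\,\vv)=0,\qquad \vv=-\nabla(-\Delta)^{-1/2}u,\qquad u(\cdot,0)=u_0 .
\end{equation}
Two difficulties meet: the diffusion degenerates where $u$ vanishes, and a bound on $u$ does not give a bound on $\vv$. The proof in \cite{CV15} uses three oscillation lemmas of De Giorgi type, adapted from \cite{CSV}. It separates degenerate from nondegenerate points, and it corrects the coordinates at every scale to remove the drift. Imbert, Tarhini and Vigneron \cite{ITV} extended the result to nonlinear pressure laws, again with De Giorgi lemmas and a moving frame. We know of no earlier proof for $N\ge2$ that departs from this scheme.

We replace the whole scheme by one differential inequality. The class of solutions in the following statement is defined in Section \ref{sec.prelim}. It contains the weak energy solutions of \cite{CV15}.

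\begin{thm}\label{mainthm}
For every $N\ge1$ there are an even integer $p=p(N)$ and a constant $C=C(N)$ with the following property. Let $u\ge0$ be a bounded weak solution of \eqref{eq1} with finite energy in $\ren\times(0,T)$, and let $\cM=\|u_0\|_1$. Then, after modification on a null set, for all $x,y\in\ren$ and $0<t\le T$,
\begin{align}
u(x,t)&\le C\,\cM^{\frac1{N+1}}\,t^{-\frac N{N+1}},\label{main.sup}\\
|u(x,t)-u(y,t)|^p&\le C\,\cM^{\frac{p-1}{N+1}}\,t^{-\frac{Np+1}{N+1}}\,|x-y| .\label{main.x}
\end{align}
Moreover, $u\in C^\alpha(\ren\times[\tau,T])$ for every $\tau>0$, with $\alpha=1/((N+1)p+1)$. Its norm in this space is bounded in terms of $N$, $\tau$ and an upper bound for $\cM$.
\end{thm}

This contains the main theorem of \cite{CV15}. No decay of the data at infinity is required. Estimate \eqref{main.sup} is known from \cite{CSV}, but we recover it along the way, so that no earlier result on \eqref{eq1} enters the proof. We do not try to optimize $\alpha$.

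Several ingredients come from other problems. Following the increments $u(x)-u(y)$ in time is the basis of the maximum principles of Kiselev, Nazarov and Volberg \cite{KNV} and of Constantin, Tarfulea and Vicol \cite{CTV} for the critical quasi-geostrophic equation, whose diffusion is nondegenerate. Double integrals of increments against a regularized singular kernel were used by Ben Belgacem and Jabin \cite{BBJ} and by Bresch and Jabin \cite{BJ} to prove compactness for continuity equations. High powers of increments appear in the work of Brasco, Lindgren and Schikorra \cite{BLS}. The gain that a positive kernel draws from distant values of the solution is familiar from Silvestre \cite{Sil}, and from the ``good extra term'' of \cite{CCV,CSV}. Absorbing a weight by an algebraic inequality is standard in nonlocal Moser iteration, see Kassmann \cite{Kas}. Finally, Lemma \ref{lem.moll} is the commutator argument of DiPerna and Lions \cite{DL}, in the form of Constantin, E and Titi \cite{CET}. What appears to be new is the monotonicity of a Gagliardo seminorm with large $p$, and the lower bound on its dissipation, which remains valid at vacuum.

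\medskip

\noindent{\bf Organization.} Section \ref{sec.prelim} defines the solutions and proves two standard estimates. Section \ref{sec.strategy} describes the plan. Section \ref{sec.lemmas} contains two inequalities between real numbers, from which the energy inequality is derived in Section \ref{sec.energy}. The theorem is proved in Section \ref{sec.end}, and Section \ref{sec.compl} adds two remarks.

\medskip

\noindent{\bf Notations.} We write $u(t)=u(\cdot,t)$, $a_+=\max\{a,0\}$, and $\|\cdot\|_m$ for the norm of $L^m(\ren)$. Space integrals extend over $\ren$ in each variable. Constants $C,C_1,C_2,c_0$ are positive and depend only on $N$. In particular, they do not depend on $p$ until $p=p(N)$ is fixed at the end of Section \ref{sec.energy}. With $\Lambda=(-\Delta)^{1/2}$ and $K(h)=c_N|h|^{-N-1}$, we use the classical formulas
\begin{gather}
\vv(x)={\rm P.V.}\int (x-z)K(x-z)\,u(z)\,dz,\qquad \nabla\cdot\vv=\Lambda u,\qquad \|\vv\|_2=\|u\|_2,\notag\\
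\int\psi\,\Lambda u\,dx=\frac12\iint(\psi(x)-\psi(z))(u(x)-u(z))K(x-z)\,dx\,dz .\label{bilinear}
\end{gather}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries. Solutions and basic estimates}\label{sec.prelim}

\noindent{\bf Concept of solution.} Let $Q_T=\ren\times(0,T)$ and $0\le u_0\in L^1(\ren)$. A \emph{bounded weak solution} is a nonnegative function $u\in L^1(Q_T)\cap L^\infty(Q_T)$ such that
$$
\iint_{Q_T}u\,(\eta_t+\vv\cdot\nabla\eta)\,dx\,dt+\int u_0\,\eta(\cdot,0)\,dx=0
$$
for all $\eta\in C^1_c(\ren\times[0,T))$. Since $u$ and $\vv$ are in $L^2(Q_T)$, the flux $u\vv$ is integrable. The solution has \emph{finite energy} if
\begin{equation}\label{finite}
\int_0^T\!\!\int|\zeta|\,|\widehat u(\zeta,t)|^2\,d\zeta\,dt<\infty .
\end{equation}
The weak energy solutions of \cite{CV15} have this property, since \eqref{finite} is the dissipation term of the first energy inequality that they are required to satisfy. (The entropy $\int u\log u$ in that inequality is finite: exponentially decaying data have a finite first moment, which stays finite because $u\vv\in L^1(Q_T)$.) We use no other energy inequality.

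As usual, we modify $u$ on a null set of times so that $u(t)$ is weak-$*$ continuous in $L^\infty$ on $[0,T]$. Then, for all $t$ and all $\phi\in C_c^1(\ren)$,
\begin{equation}\label{weak}
\int u(t)\,\phi\,dx=\int u_0\,\phi\,dx+\int_0^t\!\!\int u\,\vv\cdot\nabla\phi\,dx\,dt' .
\end{equation}
Letting $\phi\uparrow1$ with $\|\nabla\phi\|_\infty\to0$ gives $\|u(t)\|_1=\cM$. Hence
\begin{equation}\label{flux}
\|u(t)\vv(t)\|_1\le\|u(t)\|_2^2\le\cM\,\|u(t)\|_\infty .
\end{equation}

\noindent{\bf Regularization.} Let $\rho_\ve\ge0$ be a standard mollifier in $x$, supported in the ball of radius $\ve$. Put $u_\ve=\rho_\ve*u$. Its velocity field is $\vv_\ve=\rho_\ve*\vv$. By \eqref{weak},
\begin{equation}\label{dt}
\partial_tu_\ve=-\nabla\cdot\big(\rho_\ve*(u\vv)\big).
\end{equation}
Thus $u_\ve$, $\partial_tu_\ve$ and their space derivatives are bounded in $L^1\cap L^\infty$, uniformly in $t$, for each fixed $\ve$.

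\begin{lem}\label{lem.moll}
The error $f_\ve:=\partial_tu_\ve+\nabla\cdot(u_\ve\vv_\ve)$ tends to $0$ in $L^1(Q_T)$ as $\ve\to0$.
\end{lem}

\begin{proof}
By \eqref{dt} and $\int\nabla\rho_\ve=0$,
$$
f_\ve(x)=-\int\nabla\rho_\ve(h)\cdot\big(\vv(x-h)-\vv_\ve(x)\big)\big(u(x-h)-u_\ve(x)\big)\,dh ,
$$
as one sees by expanding the product. The two increments have the same $L^2$ norm in $x$. The Cauchy--Schwarz inequality and Plancherel's theorem give
$$
\|f_\ve(t)\|_1\le\frac C\ve\sup_{|h|\le\ve}\|u(\cdot-h,t)-u_\ve(t)\|_2^2
\le C\int\min\{\ve|\zeta|^2,\ve^{-1}\}\,|\widehat u(\zeta,t)|^2\,d\zeta .
$$
The minimum is at most $|\zeta|$ and tends to $0$. We conclude by \eqref{finite} and dominated convergence.
\end{proof}

\noindent{\bf Increments of the velocity.} Although $\vv$ is not controlled by $\|u\|_\infty$, its increments are controlled by those of $u$.

\begin{lem}\label{lem.vel}
Let $u$ be integrable, bounded and Lipschitz. For $r>0$ put
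$$
V_r(x)=\int|u(z)-u(x)|\,\min\{|x-z|,r\}\,K(x-z)\,dz .
$$
If $|x-y|\le r$, then $|\vv(x)-\vv(y)|\le C\,(V_r(x)+V_r(y))$.
\end{lem}

\begin{proof}
Let $\kappa(h)=c_Nh/\max\{|h|,r\}^{N+1}$ and $\bar\vv=\kappa*u$. The kernel $hK(h)-\kappa(h)$ is odd, vanishes for $|h|\ge r$, and has size at most $|h|K(h)$. Hence $|\vv-\bar\vv|\le V_r$ everywhere. Next, $|\nabla\kappa(h)|\le C(r+|h|)^{-N-1}$, and $\int\nabla\kappa=0$ because $\kappa=O(|h|^{-N})$. So for $|x'-x|\le r$,
\begin{align*}
r\,|\nabla\bar\vv(x')|&=r\,\Big|\int\nabla\kappa(x'-z)\,(u(z)-u(x))\,dz\Big|\\
&\le C\int\frac{r\,|u(z)-u(x)|}{(r+|x-z|)^{N+1}}\,dz\le CV_r(x).
\end{align*}
Therefore $|\bar\vv(x)-\bar\vv(y)|\le CV_r(x)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strategy of the proof}\label{sec.strategy}

From now on $\beta=2N+1$, $q=2N+2$, and $p>q$ is an even integer. We want to bound
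$$
\cF(t)=\iint\frac{(u(x,t)-u(y,t))^p}{|x-y|^{\beta}}\,dx\,dy ,
$$
because $\cF(t)<\infty$ implies $u(t)\in C^{1/p}$. The time derivative of a regularized version of $\cF$ consists of a dissipation $-\cD$ and two error terms, due to the weight and to the drift. We compare these terms with a reference quantity $G$, which is a regularized version of
$$
\iint\frac{\max\{u(x),u(y)\}\,(u(x)-u(y))^p}{|x-y|^{\beta+1}}\,dx\,dy .
$$

\noindent$\bullet$ \emph{The errors are at most $\frac12\cD+CG$, with $C$ independent of $p$.} The drift enters only through $\vv(x)-\vv(y)$, which is why no moving frame is needed.

\medskip

\noindent$\bullet$ \emph{The dissipation is at least $c_0\,p^{1/(N+1)}G$.} To see why, suppose that $u(x)>u(y)$, and take a third point $z$ near $y$. If $u(z)$ is closer to $u(y)$, it pulls down the larger value $u(x)$, and the $p$-th power magnifies this effect by a factor $p$. If $u(z)$ is closer to $u(x)$, mass flows from $z$ towards $y$. This effect is large because $K(y-z)$ is large. Since we integrate in $y$, it is felt even when $u(y)=0$, through the shrinking of the vacuum set.

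\medskip

For large $p$ the dissipation wins. Each of the two bounds rests on one inequality for the three numbers $a=u(x)$, $b=u(y)$, $c=u(z)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The two basic lemmas}\label{sec.lemmas}

For $a,b\ge0$ define
$$
A_b(a)=pa(a-b)^{p-1}-(a-b)^p=(a-b)^{p-1}\big((p-1)a+b\big).
$$
This function has the sign of $a-b$. It is increasing in $a$, since
$$
A_b'(a)=p(p-1)\,a\,(a-b)^{p-2}.
$$
For $c\ge0$, the integrands of the dissipation, of the errors and of $G$ will be, respectively,
\begin{align*}
D_b(a,c)&=\big(A_b(c)-A_b(a)\big)(c-a),\\
H_b(a,c)&=\big(A_b(a)(c-a)\big)_++(a-b)^p\,|c-a|,\\
E(a,b)&=\max\{a,b\}\,(a-b)^p .
\end{align*}
Note that $D_b(a,c)\ge0$, and that it increases as $c$ moves away from $a$.

\begin{lem}[Absorption]\label{lem.abs}
There is a constant $C$, independent of $p$, such that for all $a,b,c\ge0$ and $\gamma>0$,
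$$
H_b(a,c)\le\gamma\,D_b(a,c)+C\,\gamma^{-1/q}E(a,b).
$$
\end{lem}

\begin{proof}
By Young's inequality it suffices to show that $H^{q+1}\le CDE^q$. If $a=b$, then $H=0$. The three functions are homogeneous of degree $p+1$, so we may assume that $|a-b|=1$. Then $E\ge\max\{a,1\}$. Let $I$ be the interval with endpoints $a$ and $c$, and let $d$ be its length. We have $D=Jd$, where
$$
J=p(p-1)\int_I\xi\,|\xi-b|^{p-2}\,d\xi .
$$

(i) \emph{In all cases, $d^q\le CJ$.} If $d\ge4$, at least a quarter of $I$ consists of points with $\xi\ge d/4$ and $|\xi-b|\ge d/4$. So $J\ge(d/4)^p\ge(d/4)^q$. If $d<4$, we keep only the part of $I$ within distance $d/(4p)$ of $a$. There $|\xi-b|^{p-2}\ge(1-1/p)^{p-2}\ge1/e$, and so
$$
J\ge\frac{p(p-1)}{2e}\Big(\frac d{4p}\Big)^2\ge\frac1{4e}\Big(\frac d4\Big)^q .
$$

(ii) \emph{If $a$ lies between $b$ and $c$, then $pa\,(pd)^q\le CJ$.} On the half of $I$ adjacent to $a$ we have $\xi\ge a/2$ and $|\xi-b|=1+|\xi-a|$. Hence
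$$
J\ge\frac{pa}2\Big[\Big(1+\frac d2\Big)^{p-1}-1\Big]\ge\frac{pa}2\binom{p-1}{q}\Big(\frac d2\Big)^q\ge\frac{pa}2\Big(\frac{pd}{4q}\Big)^q .
$$

If $a$ does not lie between $b$ and $c$, then $H=d$, and (i) gives $H^{q+1}\le CD\le CDE^q$. If it does, then $|A_b(a)|\le pa+1$, so that $H\le2d+pad$. The first term is bounded as before, and (ii) gives $(pad)^{q+1}\le CJd\,a^q\le CDE^q$.
\end{proof}

\begin{lem}[Dissipation]\label{lem.diss}
If $a>b\ge0$, then for every $c\ge0$,
$$
D_b(a,c)+p\,D_a(b,c)\ge\frac p4\,E(a,b).
$$
\end{lem}

\begin{proof}
Put $w=a-b$ and $\mu=(a+b)/2$, so that $E=aw^p$. The formula for $A$ gives
$$
A_b(a)\ge(p-1)\,aw^{p-1},\qquad -A_a(b)\ge aw^{p-1},
$$
$$
|A_b(\mu)|,\ |A_a(\mu)|\le pa\,(w/2)^{p-1}\le\tfrac12\,aw^{p-1},
$$
since $p\ge4$. If $c\le\mu$, then $D_b(a,c)\ge D_b(a,\mu)\ge\frac12(p-\frac32)E\ge\frac p4E$. If $c\ge\mu$, then $D_a(b,c)\ge D_a(b,\mu)\ge\frac14E$.
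\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The energy inequality}\label{sec.energy}

Fix $\ve,\delta>0$. Put $r=\delta+|x-y|$ and $k(h)=(\delta+|h|)^{-\beta}$, and define
$$
F(t)=\iint\frac{(u_\ve(x,t)-u_\ve(y,t))^p}{r^{\beta}}\,dx\,dy,\qquad
G(t)=\iint\frac{E(u_\ve(x,t),u_\ve(y,t))}{r^{\beta+1}}\,dx\,dy .
$$

\begin{prop}\label{prop.energy}
There is an even integer $p=p(N)>q$ such that, for all $\ve,\delta>0$ and almost every $t$,
\begin{equation}\label{energy}
F'(t)+G(t)\le R(t):=2p\,\|u(t)\|_\infty^{p-1}\,\|k\|_1\,\|f_\ve(t)\|_1 .
\end{equation}
\end{prop}

The rest of this section is the proof. We drop the subscript $\ve$ and the variable $t$, and write
$$
a=u(x),\quad b=u(y),\quad c=u(z),\qquad k_x=k(x-y),\quad k_z=k(z-y).
$$
The mollified function $u$ and its derivatives are bounded and integrable, $\vv$ and $\Lambda u$ are bounded, $k$ is integrable, and $|\nabla k|\le\beta k/\delta$. Consequently $F$ is Lipschitz in time and all the integrals below converge absolutely.

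\subsection{An energy formula}

By symmetry, $F'=2p\iint k_x(a-b)^{p-1}u_t(x)\,dx\,dy$. Insert
$$
u_t=-\vv\cdot\nabla u-u\Lambda u+f .
$$
The term with $f$ is at most $R$. In the transport term we write $p(a-b)^{p-1}\nabla u(x)=\nabla_x(a-b)^p$ and integrate by parts, using $\nabla\cdot\vv=\Lambda u$. Since $\nabla k$ is odd, the result is
$$
F'\le-2\iint k_x\,A_b(a)\,\Lambda u(x)\,dx\,dy+{\cal T}+R,
$$
$$
{\cal T}=\iint(a-b)^p\,\nabla k(x-y)\cdot\big(\vv(x)-\vv(y)\big)\,dx\,dy .
$$
For fixed $y$ we apply \eqref{bilinear} with $\psi(x)=k_xA_b(a)$, and we split
\begin{align*}
k_xA_b(a)-k_zA_b(c)={}&\min\{k_x,k_z\}\big(A_b(a)-A_b(c)\big)\\
&+(k_x-k_z)_+A_b(a)-(k_z-k_x)_+A_b(c).
\end{align*}
The last two terms contribute equally, as one sees by exchanging $x$ and $z$. Thus
\begin{equation}\label{formula}
F'\le-\cD+{\cal Q}+{\cal T}+R,
\end{equation}
where
\begin{align*}
\cD&=\iiint\min\{k_x,k_z\}\,D_b(a,c)\,K(x-z)\,dx\,dy\,dz,\\
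{\cal Q}&=2\iiint(k_x-k_z)_+\,A_b(a)(c-a)\,K(x-z)\,dx\,dy\,dz .
\end{align*}

\subsection{Control of the error terms}

Let $\sigma=|x-z|/r$ and $\bar\sigma=\min\{\sigma,1\}$. Since $\delta+|z-y|\le r(1+\sigma)$, we have
\begin{equation}\label{weights}
(1+\sigma)^{-\beta}k_x\le\min\{k_x,k_z\},\qquad\text{and hence}\qquad(k_x-k_z)_+\le\beta\,\bar\sigma\,k_x .
\end{equation}
Next we use $|\nabla k(x-y)|\le\beta k_x/r$, Lemma \ref{lem.vel}, and the symmetry between $x$ and $y$:
$$
{\cal T}\le C\iiint k_x\,\bar\sigma\,(a-b)^p\,|c-a|\,K(x-z)\,dx\,dy\,dz .
$$
Together with \eqref{weights}, this gives
$$
{\cal Q}+{\cal T}\le C_1\iiint k_x\,\bar\sigma\,H_b(a,c)\,K(x-z)\,dx\,dy\,dz .
$$
Apply Lemma \ref{lem.abs} at each point, with $\gamma=(1+\sigma)^{-\beta}/(2C_1\bar\sigma)$. By \eqref{weights},
$$
C_1k_x\,\bar\sigma\,H_b(a,c)\le\tfrac12\min\{k_x,k_z\}\,D_b(a,c)+C\,k_x\,E(a,b)\,\bar\sigma^{1+1/q}(1+\sigma)^{\beta/q}.
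$$
In the last term the integration in $z$ is explicit:
$$
\int\bar\sigma^{1+1/q}(1+\sigma)^{\beta/q}K(x-z)\,dz=\frac Cr\int_0^\infty\bar\sigma^{1+1/q}(1+\sigma)^{\beta/q}\,\frac{d\sigma}{\sigma^2}.
$$
This integral converges at $0$ because $1/q>0$, and at infinity because $\beta<q$. We conclude that
\begin{equation}\label{errors}
{\cal Q}+{\cal T}\le\tfrac12\cD+C_2G .
\end{equation}

\subsection{Lower bound for the dissipation}

Exchanging the names of $x$ and $y$ gives a second expression,
$$
\cD=\iiint\min\{k(x-y),k(z-x)\}\,D_a(b,c)\,K(y-z)\,dx\,dy\,dz .
$$
We add the two expressions and keep only the triples with
$$
a>b,\qquad|z-y|\le\theta r,\qquad\text{where }\theta=p^{-1/(N+1)}<1 .
$$
For such triples, both $\delta+|z-y|$ and $\delta+|z-x|$ are at most $2r$. So both minima are at least $(2r)^{-\beta}$, and
$$
K(x-z)\ge c_N(2r)^{-N-1},\qquad K(y-z)\ge c_N(\theta r)^{-N-1}=p\,c_N\,r^{-N-1}.
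$$
By Lemma \ref{lem.diss}, the sum of the two integrands is at least
$$
c_N(2r)^{-\beta-N-1}\big(D_b(a,c)+p\,D_a(b,c)\big)\ge c_N(2r)^{-\beta-N-1}\,\frac p4\,E(a,b).
$$
We integrate over the ball $|z-y|\le\theta r$, and then over $\{a>b\}$. The latter set carries half of $G$, so
\begin{equation}\label{coercive}
\cD\ge c_0\,p\,\theta^N\,G=c_0\,p^{1/(N+1)}\,G .
\end{equation}

\subsection{Choice of $p$}

By \eqref{formula}, \eqref{errors} and \eqref{coercive},
$$
F'\le\big(C_2-\tfrac12c_0\,p^{1/(N+1)}\big)\,G+R .
$$
The constants $c_0$ and $C_2$ depend only on $N$. We fix an even $p>q$ with $c_0\,p^{1/(N+1)}\ge2(C_2+1)$. This proves Proposition \ref{prop.energy}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{End of the proof of Theorem \ref{mainthm}}\label{sec.end}

We may assume that $\cM>0$.

\subsection{The seminorm becomes finite}

Let $0\le t_0<t_1\le T$ and $M=\sup_{t_0\le t\le t_1}\|u(t)\|_\infty$. Fix $t\in(t_0,t_1)$ and $\lambda>0$, and write $a=u_\ve(x,t)$, $b=u_\ve(y,t)$. Where $|a-b|\ge\lambda r$, we have
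$$
\lambda\,(a-b)^p\,r^{-\beta}\le|a-b|^{p+1}r^{-\beta-1}\le E(a,b)\,r^{-\beta-1}.
$$
Where $|a-b|<\lambda r$, we have
$$
(a-b)^p\,r^{-\beta}\le M^{p-\beta-1}\,(a+b)\,\min\{\lambda,M/|x-y|\}^{\beta}.
$$
Since $\int\min\{\lambda,M/|h|\}^\beta\,dh=CM^N\lambda^{N+1}$ and $\|u_\ve(t)\|_1=\cM$, it follows that
$$
\lambda F\le G+C\,\cM\,M^{p-N-2}\,\lambda^{N+2}.
$$
Take $\lambda=(N+2)/(t-t_0)$. Then \eqref{energy} yields
$$
\frac d{dt}\Big[(t-t_0)^{N+2}F\Big]\le(t-t_0)^{N+2}(\lambda F-G+R)\le C\,\cM\,M^{p-N-2}+T^{N+2}R .
$$
Integrate from $t_0$ to $t_1$. For fixed $\delta$, Lemma \ref{lem.moll} shows that $\int_0^TR\,dt\to0$ as $\ve\to0$. We let $\ve\to0$ and then $\delta\to0$, using Fatou's lemma each time, and obtain
\begin{equation}\label{Fbound}
\cF(t_1)\le C\,\cM\,M^{p-N-2}\,(t_1-t_0)^{-N-1}.
\end{equation}

\subsection{Continuity in space and the smoothing effect}

We recall the proof of Morrey's inequality. Take two balls with radii in $[\ell/2,\ell]$ and centers at distance at most $\ell$. By Jensen's inequality, the means of $u(t)$ over them differ by at most $C(\ell^{\beta-2N}\cF(t))^{1/p}=C(\ell\,\cF(t))^{1/p}$. Summing over dyadic radii shows that $u(t)$ has a continuous representative, and that
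\begin{equation}\label{morrey}
|u(x,t)-u(y,t)|^p\le C\,\cF(t)\,|x-y| .
\end{equation}
Comparing $u(x,t)$ with its mean over a ball of radius $\ell$ now gives
$\|u(t)\|_\infty\le C\cM\ell^{-N}+C(\ell\,\cF(t))^{1/p}$. Optimizing in $\ell$, we get
\begin{equation}\label{interp}
\|u(t)\|_\infty^{Np+1}\le C\,\cM\,\cF(t)^N .
\end{equation}

Let $S=\sup_{0<t\le T}t^{N/(N+1)}\|u(t)\|_\infty$, which is finite because $u$ is bounded. Apply \eqref{Fbound} with $t_0=t/2$ and $t_1=t$, so that $M\le CSt^{-N/(N+1)}$. In view of the identity $N(p-N-2)+(N+1)^2=Np+1$, this gives
\begin{equation}\label{FS}
\cF(t)\le C\,\cM\,S^{p-N-2}\,t^{-\frac{Np+1}{N+1}} .
\end{equation}
Inserting \eqref{FS} in \eqref{interp} and taking the supremum in $t$, we find
$$
S^{Np+1}\le C\,\cM^{N+1}S^{Np+1-(N+1)^2},\qquad\text{that is,}\qquad S\le C\,\cM^{1/(N+1)} .
$$
This is \eqref{main.sup}. Estimate \eqref{main.x} then follows from \eqref{morrey} and \eqref{FS}.

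\subsection{Continuity in time}

Let $t,t'\in[\tau,T]$, and let $L$ denote constants that depend only on $N$, $\tau$ and an upper bound for $\cM$. On $\ren\times[\tau,T]$ we have $|u-u_\ve|\le L\ve^{1/p}$ by \eqref{main.x}. We also have $|\partial_tu_\ve|\le L\ve^{-N-1}$ by \eqref{dt}, \eqref{flux} and \eqref{main.sup}. Therefore
$$
|u(x,t)-u(x,t')|\le L\big(\ve^{1/p}+\ve^{-N-1}|t-t'|\big)\qquad\text{for all }\ve>0 .
$$
The choice $\ve^{N+1+1/p}=|t-t'|$ gives $|u(x,t)-u(x,t')|\le L|t-t'|^\alpha$, with $\alpha=1/((N+1)p+1)$. Since $\alpha<1/p$, this bound together with \eqref{main.sup} and \eqref{main.x} controls the $C^\alpha$ norm of $u$ on $\ren\times[\tau,T]$. The theorem is proved.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements}\label{sec.compl}

\noindent{\bf The one-dimensional case.} The proof uses only the velocity, never the pressure $(-\Delta)^{-1/2}u$. It therefore applies as written for $N=1$, where $\vv$ is the Hilbert transform of $u$.

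\medskip

\noindent{\bf Monotonicity.} Jensen's inequality gives $F(t_0)\le\cF(t_0)$ for all $\ve$ and $\delta$. Integrating \eqref{energy} and passing to the limit as in Section \ref{sec.end}, we get $\cF(t_1)\le\cF(t_0)$ whenever $0\le t_0<t_1\le T$. Thus the seminorm of $W^{(N+1)/p,\,p}(\ren)$ is nonincreasing along every bounded weak solution with finite energy.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
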